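# Existence, Uniqueness, and Market Power in Asymmetric Supply Function Competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study producers with different convex costs and capacities who commit to supply functions of unrestricted shape before demand is known. For this model, due to Klemperer and Meyer, existence of equilibrium has been known only in special cases. At a single node with a price cap, we prove that any number of asymmetric producers have exactly one regular ex post equilibrium, and that it minimizes an explicit convex functional whose optimal value is known in advance. With elastic demand, existence persists without a cap or capacity limits. With inelastic demand, we bound the equilibrium price from both sides in terms of the *market share* and *residual supply index* of the largest producer. The equilibrium supply functions need not be nondecreasing, and we exhibit a four-producer market with no nondecreasing ex post equilibrium. When offers are required to be nondecreasing, we prove that a pure strategy Nash equilibrium exists on every transmission network under locational marginal pricing, provided that nodal demand is sufficiently dispersed. In this game the producers fully anticipate the operator's dispatch, and the same two indices bound the nodal prices at every pure equilibrium.

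## 1 Introduction

Producers in a wholesale electricity market commit to supply functions before demand is realized. The standard model of this competition is the supply function equilibrium of Klemperer and Meyer [1], first applied to electricity by Green and Newbery [2]. Actual producers differ in cost and size, and for such producers the model has lacked a general existence theorem, even without a network.

Theories of market power have therefore relied on parametric bids. Lin and Bitar [3] bound a producer's Lerner index by $\mathrm{MS}/(\mathrm{MS}+\mathrm{RSI}-1)$, where MS is its market share and RSI its residual supply index. They assume one-parameter supply functions, known inelastic demand, and an operator who moves simultaneously with the producers. They identify the last two assumptions as directions for further work. This paper dispenses with all three.

*Related Work:* Klemperer and Meyer [1] prove existence for symmetric producers. Holmberg [4] proves uniqueness for symmetric producers under a price cap when capacity binds with positive probability. Without scarcity there are typically many equilibria [5]. Asymmetric equilibria have been constructed for affine marginal costs [6] and for a common constant marginal cost [7]. The closest existence theorem is that of Anderson [8], which covers two producers under curvature restrictions. Anderson and Hu [9] characterize nondecreasing ex post equilibria, and show that at most one has all producers but one at capacity at peak demand. Valid solutions of the equilibrium differential equations are hard to find numerically [10], and Holmberg [11] computes them by shooting. Offers on a finite price grid are studied in [12]. A recent general-equilibrium treatment [13] starts from the hypothesis of quasi-concave payoffs.

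For networks, Wilson [14] derives first-order conditions. Holmberg and Philpott [15] establish equilibria in two-node and symmetric star networks with evenly distributed demand shocks. Under locational marginal pricing, equilibria can fail to exist [16]. Efficiency bounds for parametric bids appear in [17], [3], [18]. We know of no existence theorem for three or more producers with general convex costs, either at a single node or on a meshed network.

*Our Contribution:* Theorem 1 shows that the single-node model has exactly one regular ex post equilibrium, for any number of producers and arbitrary convex costs, and identifies it as the solution of a convex program. Corollary 1 gives existence in the uncapped setting of [1]. Theorem 2 shows that, with inelastic demand and no pivotal supplier, the price exceeds the highest marginal cost by at most a fraction $\mathrm{RSI}^{-\mathrm{RSI}/\mathrm{MS}}$ of the distance from that cost to the cap.

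As in [1], these results do not constrain the slope of an individual supply function. Example 1 shows that Theorem 1 becomes false under such a constraint. Theorem 3 therefore treats nondecreasing offers separately. It establishes pure Nash equilibria and a structural price bound on arbitrary networks, under a condition on the distribution of demand.

*Organization:* Section 2 describes the model. Section 3 treats ex post equilibrium at a single node, and Section 4 treats networks. Section 5 lists open questions. Longer proofs are in the appendices.

*Notation:* We write $z^+=\max\{z,0\}$, and $S(p-)$ for a left limit. For nondecreasing $R$, the Lebesgue decomposition of its Stieltjes measure is $dR=R'\,dp+dR^s$. A dot denotes a derivative along a path.

## 2 Model and Formulation

### 2.1 Supply and Demand Models

There are $N\ge2$ producers. Producer $j$ has capacity $X_j>0$ and cost function $C_j$. Prices lie in $[0,\bar p]$, where $\bar p$ is the price cap.

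**Assumption 1 (Convex Costs).** Each $C_j:[0,X_j]\to\mathbb R$ is convex with $C_j(0)=0$. Its left and right derivatives $c_j^-$ and $c_j^+$ take values in $[\underline c,\bar c]$, where $0\le\underline c\le\bar c<\bar p$.

Stepped marginal costs are allowed. We abbreviate $c_j=c_j^-$. Profit is $\pi_j(p,z)=pz-C_j(z)$, with $\pi_j(p,z)=-\infty$ for $z\notin[0,X_j]$.

Demand at a node is $d-\Gamma(p)$, where the shock $d$ is unknown when bids are made. The function $\Gamma$ is convex, nondecreasing and Lipschitz, with $\Gamma(0)=0$. Inelastic demand corresponds to $\Gamma\equiv0$.

### 2.2 Supply Function Bidding at a Single Node

A *supply function* is a right-continuous function $S_j:[0,\bar p]\to[0,X_j]$ of bounded variation with $S_j(\bar p)=X_j$. We set $S_j(0-)=0$. Given a profile $S=(S_1,\dots,S_N)$, let
$$D=\Gamma+\sum_jS_j,\qquad R_j=D-S_j.$$
Thus $D(p)$ is the shock that clears at price $p$, and $d-R_j(p)$ is the residual demand of producer $j$. The profile is *regular* if $D$ and every $R_j$ are nondecreasing. Regular profiles form a convex set that contains all profiles of nondecreasing supply functions.

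Jumps are rationed pro rata. Accordingly, the *graph* of $S$ consists of the points $(p,x)$ with $x$ on the segment from $S(p-)$ to $S(p)$. Such a point clears the shock $\Gamma(p)+\sum_jx_j$.

**Definition 1 (Ex Post Equilibrium).** A regular profile is an *ex post equilibrium* if, whenever points $(p,x)$ and $(\tilde p,\tilde x)$ of its graph clear the shocks $d$ and $\tilde d$,
$$\pi_j(p,x_j)\ \ge\ \pi_j(\tilde p,\ \tilde x_j+d-\tilde d)\qquad\text{for all }j.\tag{1}$$

The right side of (1) ranges over the entire residual demand curve of producer $j$ at the shock $d$, and hence over every outcome that a deviation can produce. If $d>D(\bar p)$, every producer sells its capacity at the cap, and if $d<0$ nothing can be sold. An ex post equilibrium is therefore a Nash equilibrium for every distribution of $d$. Note that (1) is imposed at all shocks from zero to scarcity. Uniqueness depends on this.

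### 2.3 Networked Supply Function Game

The network has $n$ nodes, and $\mathcal N_i$ is the set of producers at node $i$. Each producer is located at one node. The feasible net injections form a nonempty compact convex set $\mathcal P\subset\mathbb R^n$, such as the DC power flow polytope of a meshed network. Demand at node $i$ is $d_i-\Gamma_i(p_i)$, and the vector $d$ has a density $f$.

Each producer submits an *offer*, by which we mean a nondecreasing supply function. Its offer price for unit $z\in(0,X_j]$ is $b_j(z)=\min\{p:S_j(p)\ge z\}$, and its reported cost is $B_j(x)=\int_0^xb_j$. After observing the offers and $d$, the operator solves
$$V(d)=\min_{0\le x_j\le X_j,\ y\in\mathcal P}\ \sum_jB_j(x_j)+\sum_iL_i\Big(d_i+y_i-\sum_{j\in\mathcal N_i}x_j\Big),\tag{2}$$
where $L_i(u)=\max_{0\le p\le\bar p}\{pu-\int_0^p\Gamma_i\}$. For inelastic demand, $L_i(u)=\bar p\,u^+$. Any nodal shortage is thus priced at the cap, and any surplus is disposed of freely.

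Among optimal dispatches, the operator selects measurably one with the largest total generation. The function $V$ is convex, and the locational marginal prices $p=\nabla V(d)\in[0,\bar p]^n$ are defined almost surely. The payoff of producer $j\in\mathcal N_i$ is $U_j(S)=\mathbb E\,\pi_j(p_i,x_j)$. Producers therefore account for the effect of their offers on all flows and prices.

## 3 Ex Post Equilibrium

### 3.1 Characterizing Ex Post Equilibrium

Let $K_j(p)$ be the length of $\{z\in(0,X_j]:c_j(z)<p\}$. This is the smallest maximizer of $\pi_j(p,\cdot)$. Define
$$A_j(p,x)=\int_0^x\frac{z\,dz}{(p-c_j(z))^+},\qquad A_j^*(p,a)=\max_{0\le z\le X_j}\{az-A_j(p,z)\},$$
so that $A_j(p,x)=\infty$ for $x>K_j(p)$. For a regular profile, let
$$\mathcal J(S)=\sum_j\left\{\int_0^{\bar p}\Big[A_j(p,S_j)+A_j^*(p,R_j')-\Gamma'S_j\Big]dp+\int_{[0,\bar p]}K_j\,dR_j^s\right\}.$$

**Theorem 1 (Existence, Uniqueness, and Characterization).** Let Assumption 1 hold.

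(i) There is exactly one ex post equilibrium $S^*$.

(ii) The functional $\mathcal J$ is convex, and $S^*$ is its unique minimizer over regular profiles. The minimum equals $\sum_{j<k}X_jX_k$.

(iii) Every regular profile $S$ satisfies
$$\sum_j\int_0^{\bar p}(S_j-S_j^*)^2\,dp\ \le\ 2\bar p\,\Big(\mathcal J(S)-\sum_{j<k}X_jX_k\Big).$$

Statement (iii) certifies the accuracy of any candidate equilibrium, however it was computed.

The reason for the convex structure is as follows. The first-order condition of [1], $S_j=(p-c_j(S_j))R_j'$, says that Fenchel's inequality $A_j+A_j^*\ge S_jR_j'$ is tight. The product $S_jR_j'$ is not convex in the profile. However, apart from the linear demand term, its sum over producers is the derivative of $\sum_{j<k}S_jS_k$, and so it integrates to a constant. Turning a Fenchel gap into a minimum principle is an idea of Brezis and Ekeland [19], who applied it to parabolic equations.

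**Corollary 1 (No Cap or Capacity Limits).** Let prices and quantities range over $[0,\infty)$. Suppose that $\Gamma$ and each $C_j$ are convex, nondecreasing and zero at the origin, that $\Gamma\not\equiv0$, and that $c_j(z)\to\infty$ as $z\to\infty$. Then some regular profile, of locally bounded variation, clears every shock $d\ge0$ and satisfies (1).

We prepare for the proofs with an observation:
$$\int_0^{\bar p}A_j(p,S_j(p))\,dp<\infty\quad\Longrightarrow\quad \max\{S_j(p-),S_j(p)\}\le K_j(p)\ \text{ for all }p.\tag{3}$$
Indeed, finiteness gives $S_j\le K_j$ almost everywhere, which bounds the left limits because $K_j$ is nondecreasing. Suppose that $S_j(p)>z_1>K_j(p)$, so that $p<\bar p$. Since $c_j\ge p$ above $K_j(p)$, for $s$ slightly larger than $p$ we have
$$A_j(s,S_j(s))\ge\frac{z_1^2-K_j(p)^2}{2(s-p)},$$
which is not integrable. This proves (3).

To handle jumps, we work with curves. A *path* is a continuous curve $t\mapsto(p(t),x(t))$ in $[0,\bar p]\times\prod_j[0,X_j]$ from $(0,0)$ to $(\bar p,X)$ along which
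$$p,\qquad d:=\Gamma(p)+\sum_jx_j,\qquad r_j:=d-x_j$$
are nondecreasing, parameterized so that $p+d=t$. Since $\sum_jr_j=(N-1)d+\Gamma(p)$, all paths share a Lipschitz constant. The graph of a regular profile is a path. Conversely, a path defines the regular profile $S(p)=x(\max\{t:p(t)=p\})$. We call a path *optimal* if (1) holds for every two of its points.

**Lemma 1.** A path is optimal if and only if, for every $j$ and almost every $t$,
$$\dot r_j\,[\pi_j(p,z)-\pi_j(p,x_j)]\le\dot p\,x_j\,(z-x_j)\qquad\text{for all }z\in[0,X_j].\tag{4}$$
Condition (4) is equivalent to the pair
$$x_j\dot p\le(p-c_j^-(x_j))\,\dot r_j\quad\text{if }x_j>0,\tag{5}$$
$$x_j\dot p\ge(p-c_j^+(x_j))\,\dot r_j\quad\text{if }x_j<X_j.\tag{6}$$

**Lemma 2.** An optimal path exists.

**Lemma 3.** Let $S$ be the profile defined by an optimal path.

(i) For almost every $p$, conditions (5) and (6) hold with $(S_j,1,R_j')$ in place of $(x_j,\dot p,\dot r_j)$, and $A_j(p,S_j)+A_j^*(p,R_j')=S_jR_j'$. The conclusion of (3) holds.

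(ii) At each price at most one supply function jumps, and it jumps upward. The path is the graph of $S$.

(iii) $S_j(p-)=S_j(p)=K_j(p)$ for $dR_j^s$-almost every $p$.

The lemmas and Corollary 1 are proved in Appendices A–C.

*Proof of Theorem 1.* Lemma 2 and Lemma 3(ii) give an ex post equilibrium.

Let $S$ be any regular profile with $\mathcal J(S)<\infty$, and put $\bar S_j(p)=\frac12(S_j(p-)+S_j(p))$. The product rule $d(S_jS_k)=\bar S_j\,dS_k+\bar S_k\,dS_j$ gives
$$\sum_j\int_{[0,\bar p]}\bar S_j\,(dR_j-d\Gamma)=\sum_{j<k}X_jX_k.$$
Consequently,
$$\mathcal J(S)-\sum_{j<k}X_jX_k=\sum_j\int\big[A_j(p,S_j)+A_j^*(p,R_j')-S_jR_j'\big]dp+\sum_j\int(K_j-\bar S_j)\,dR_j^s.$$
The first integrand is nonnegative by the definition of $A_j^*$, and the second by (3). At any ex post equilibrium, Lemma 3 shows that $\mathcal J$ is finite and that both integrals vanish. Every ex post equilibrium thus minimizes $\mathcal J$, with the stated value.

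The function $z/(p-c_j(z))^+-z/\bar p$ is nondecreasing in $z$, so $A_j(p,x)-x^2/(2\bar p)$ is convex in $x$. The function $A_j^*(p,\cdot)$ is convex, and $R_j'$ and $dR_j^s$ are affine in $S$. Hence $\mathcal J(S)-\|S\|_{L^2}^2/(2\bar p)$ is convex. This strong convexity yields (iii) for any minimizer $S^*$. Two minimizers therefore agree almost everywhere, and by right-continuity they coincide. ∎

### 3.2 Bounding the Price Markups

**Definition 2 (Structural Indices).** Suppose that the producers at a node have total capacity $X_\Sigma$ and largest capacity $X_{\max}$, and that they produce $q>0$ in total. The *market share* and *residual supply index* of the largest producer are
$$\mathrm{MS}=\frac{X_{\max}}{q},\qquad\mathrm{RSI}=\frac{X_\Sigma-X_{\max}}{q}.$$

These are the indices of [3], except that we evaluate them at realized output and do not truncate MS at one.

**Theorem 2 (Price Bounds).** Let Assumption 1 hold and let $\Gamma\equiv0$. If $S^*$ clears the demand $q\in(0,X_\Sigma]$ at the price $p$, then
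$$\frac{p-\underline c}{\bar p-\underline c}\ \ge\ (\mathrm{RSI}+\mathrm{MS})^{-(N-1)}.\tag{7}$$
If moreover $\mathrm{RSI}\ge1$, then
$$\frac{p-\bar c}{\bar p-\bar c}\ \le\ \mathrm{RSI}^{-\mathrm{RSI}/\mathrm{MS}}.\tag{8}$$

The right side of (8) is at most $\exp(-(\mathrm{RSI}-1)/\mathrm{MS})$, which is at most the expression $\mathrm{MS}/(\mathrm{MS}+\mathrm{RSI}-1)$ of [3]. The combination of indices found there thus governs unrestricted bidding as well. The normalization differs, because the markup is now measured against the cap. This cannot be avoided: by (7), the price at a fixed demand grows without bound as $\bar p\to\infty$.

For identical producers with constant marginal cost $c$, the equilibrium is $S_j=X_j\big((p-c)^+/(\bar p-c)\big)^{1/(N-1)}$, as in [4]. In that case (7) is an equality, and (8) is tight within the factor $(1+\frac1{N-1})^{N-1}<e$.

*Proof of Theorem 2.* Since $q>0$, (3) gives $p>\underline c$. At almost every price $s>\underline c$, Lemma 3(i) and (5) give $R_j'\ge S_j/(s-\underline c)$. Summing over $j$ gives $(N-1)D'\ge D/(s-\underline c)$. Since $D$ is nondecreasing, it follows that $D^{N-1}/(s-\underline c)$ is nondecreasing. Now (7) follows from $q\le D(p)$ and $D(\bar p)=X_\Sigma$.

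For (8), we may assume that $p>\bar c$. Let $\hat d=X_\Sigma-X_{\max}$ and $\kappa=\hat d/X_{\max}=\mathrm{RSI}/\mathrm{MS}$. Follow the equilibrium path from the given point until $d=\hat d$. At each time before then, let $I=\{j:x_j<X_j\}$ and $Y=\sum_{j\notin I}X_j$, so that $Y\le d<\hat d$.

Almost everywhere, $\dot x_j=0$ for $j\notin I$, and hence $\sum_{j\in I}\dot r_j=(|I|-1)\dot d$. Summing (6) over $I$ gives
$$(p-\bar c)(|I|-1)\,\dot d\le(d-Y)\,\dot p.$$
Also $|I|X_{\max}\ge X_\Sigma-Y$, that is, $|I|-1\ge(\hat d-Y)/X_{\max}$. Therefore
$$(p-\bar c)\,\dot d\ \le\ X_{\max}\frac{d-Y}{\hat d-Y}\,\dot p\ \le\ \frac d\kappa\,\dot p.$$
So $(p-\bar c)/d^\kappa$ is nondecreasing along this part of the path. Its final value is at most $(\bar p-\bar c)/\hat d^{\,\kappa}$, which proves (8). ∎

### 3.3 A Failure of Monotonicity

By Theorem 1, an ex post equilibrium in nondecreasing supply functions exists precisely when the minimizer of $\mathcal J$ is nondecreasing. With inelastic demand this holds for every duopoly, since then $S_1=R_2$ and $S_2=R_1$. It can fail in larger markets.

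**Example 1.** Take four producers of unit capacity, with $C_1=0$ and $C_j(x)=x$ for $j=2,3,4$. Let $\Gamma\equiv0$ and $\bar p=200$. By (7), the equilibrium has $D(p)\le4(p/200)^{1/3}<1$ for $p\le3$. Hence $S_j<K_j=1$ on $(1,3)$. By Lemma 3, each $R_j$ is absolutely continuous there, with
$$R_1'=\frac{S_1}{p},\qquad R_j'=\frac{S_j}{p-1}\quad(j=2,3,4).$$
Adding the last three equations gives $2R_1'+3S_1'=R_1/(p-1)$.

Suppose that $S_1$ is nondecreasing. Then $R_1/\sqrt{p-1}$ is nonincreasing on $(1,3)$. It tends to zero as $p\downarrow1$, because $R_1(1)=0$ by (3) and $R_1'\le1$. Thus $R_1$ vanishes on $(1,3)$, and so do $S_1$ and $D$. But by (8), the demand $0.3$ clears at a price below $1.2$, a contradiction. This market has no ex post equilibrium in nondecreasing supply functions.

## 4 Nondecreasing Offers in Power Networks

When offers must be nondecreasing, a producer may have to trade profit at one shock against profit at another. The distribution of demand then matters. For each node, let $\Omega_i=[\ell_i,u_i]$, where
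$$\ell_i=-\max_{y\in\mathcal P}y_i,\qquad u_i=\Gamma_i(\bar p)+\sum_{j\in\mathcal N_i}X_j-\min_{y\in\mathcal P}y_i.$$
If $d_i\notin\Omega_i$, the price at node $i$ is $0$ or $\bar p$ regardless of the offers.

**Assumption 2 (Dispersed Demand).** For every node $i$ and producer $j\in\mathcal N_i$, we have $\Pr(d_i\in\Omega_i)>0$, and there is $\alpha_j\in\mathbb R$ with the following property. For every $d_{-i}$, the function $e^{-\alpha_js}f(s,d_{-i})$ is nonincreasing in $s\in\Omega_i$, and $e^{(1/X_j-\alpha_j)s}f(s,d_{-i})$ is nondecreasing in $s\in\Omega_i$.

For a smooth positive density, this says that $\partial\log f/\partial d_i$ varies by at most $1/X_j$ over the region $d_i\in\Omega_i$. The assumption holds in each of the following cases:

- The vector $d$ is uniform on a box containing $\prod_i\Omega_i$.
- The shocks are independent and normal, with variances at least $|\Omega_i|\max_{j\in\mathcal N_i}X_j$.
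- The vector $d$ is an arbitrary random vector plus independent Laplace or logistic noise at each node, of scale at least $2\max_{j\in\mathcal N_i}X_j$.

Let $\rho_i$ be the least constant with $f(s,d_{-i})\le\rho_if(s',d_{-i})$ for all $s,s'\in\Omega_i$ and all $d_{-i}$. Under Assumption 2 it is finite at every node with a producer. It equals one in the uniform case.

**Theorem 3 (Equilibrium on Arbitrary Networks).** Let Assumptions 1 and 2 hold.

(i) The networked supply function game has a pure strategy Nash equilibrium.

(ii) At every pure strategy Nash equilibrium, almost surely, each node $i$ with positive output and $\mathrm{RSI}_i>1$ has a price satisfying
$$\frac{p_i-\bar c}{\bar p-\bar c}\ \le\ \frac{\rho_i\,\mathrm{MS}_i}{\rho_i\,\mathrm{MS}_i+\mathrm{RSI}_i-1}.\tag{9}$$

Existence requires no symmetry and no restriction on topology. Producers may be pivotal, or alone at their nodes. For uniform shocks, the right side of (9) has exactly the form of the bound in [3].

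The proof is in Appendix D. Its main step shows that each payoff is concave after a change of the quantity variable, whatever the rivals offer. The payoff formula we use is a version of the market distribution function representation of Anderson and Philpott [20]. The role of evenly distributed shocks in second-order conditions was recognized in [15]. Our treatment of ties follows the approach to discontinuous games in [21], [22].

## 5 Conclusion

Several questions remain open. *First*, we do not know whether Assumption 2 can be dropped from Theorem 3(i), even at a single node. Example 1 rules out only equilibria that are optimal at every shock. *Second*, we have not proved uniqueness for the networked game. *Third*, the bound (9) ignores competition from other nodes, and an index that credits imports may sharpen it. *Finally*, the strong convexity of $\mathcal J$ suggests looking for natural bidding dynamics that converge to $S^*$.

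## Appendix A: Proof of Lemma 1

Since $\pi_j(p,\cdot)$ is concave and $\dot r_j\ge0$, condition (4) is equivalent to its one-sided derivative conditions at $z=x_j$. These are (5) and (6).

Fix $j$ and $t$, and let $z(s)=d(t)-r_j(s)$ and $h(s)=\pi_j(p(s),z(s))$. Optimality means that $h$ is maximal at $s=t$. As $z$ is nonincreasing, the set where $h$ is finite is an interval containing $t$, and $h$ is Lipschitz on it. Where the path is differentiable, the right and left derivatives of $h$ are, respectively,
$$z\dot p-(p-c_j^-(z))\dot r_j\quad(\text{if }z>0),\qquad z\dot p-(p-c_j^+(z))\dot r_j\quad(\text{if }z<X_j).$$
Taking $s=t$ shows that (5) and (6) are necessary.

For sufficiency, note that both expressions are nondecreasing in $z$, and that $z(s)-x_j(s)=d(t)-d(s)$. For $s>t$ we have $z(s)\le x_j(s)$. So (5) gives $\dot h\le0$ almost everywhere while $z>0$, and $h$ is constant while $z=0$. For $s<t$ we have $z(s)\ge x_j(s)$. So (6) gives $\dot h\ge0$ almost everywhere while $z<X_j$, and $\dot h=X_j\dot p\ge0$ while $z=X_j$. Hence $h$ is maximal at $t$. ∎

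## Appendix B: Proof of Lemma 2

Parts 1–4 construct a path satisfying (4) for regularized costs. Part 5 passes to the limit.

*Part 1 (The Differential System):* Suppose that each $c_j$ is an increasing bi-Lipschitz map of $[0,X_j]$ onto $[0,\bar p]$. Extend $c_j$ to $[0,\infty)$ with unit slope, and extend $\Gamma$ linearly with its final slope. Then $K_j=c_j^{-1}$ and $K_j(\bar p)=X_j$. Let $\gamma$ be the right derivative of $\Gamma$, and let $\Lambda$ be a Lipschitz constant for $\Gamma$ and all $c_j$ and $K_j$. Consider
$$R_j'=a_j(p,x_j):=\frac{x_j^+}{p-c_j(x_j^+)},\qquad x_j:=\frac{\sum_kR_k-\Gamma(p)}{N-1}-R_j,\tag{10}$$
on the open set where $p>0$ and $x_j<K_j(p)$ for all $j$. The right side is locally Lipschitz in $(p,R)$. The definition of $x$ is equivalent to $R_j=\Gamma+\sum_{k\ne j}x_k$. With $D=\Gamma+\sum_kx_k$, we have almost everywhere
$$D'=\frac{\sum_ka_k-\gamma}{N-1},\qquad x_j'=D'-a_j.\tag{11}$$
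Fix $p_0\in(0,\bar p)$. For $\tau\in[0,1)$, let $[p_0,\omega(\tau))$ be the maximal forward interval of existence of the solution with $x(p_0)=\tau K(p_0)$.

*Part 2 (All Producers Reach the Boundary Together):* We claim that if $\omega<\infty$, then $x(p)\to K(\omega)$ as $p\uparrow\omega$.

Each $R_j$ is nondecreasing and bounded above, so $x(p)$ has a limit $x^*$. By maximality, the set $I=\{j:x_j^*=K_j(\omega)\}$ is nonempty. Suppose that $|I|\le N-1$. Then (11) gives
$$\sum_{j\in I}x_j'\le\sum_{k\notin I}a_k\le\beta$$
near $\omega$, for some constant $\beta>0$. Since $K$ is nondecreasing, $\sum_{j\in I}(K_j-x_j)\le\beta(\omega-p)$. For $j\in I$, it follows that $a_j\ge x_j/(\Lambda\beta(\omega-p))$, where $x_j\to K_j(\omega)>0$. This contradicts the boundedness of $R_j$ and proves the claim.

*Part 3 (Shooting):* Let $G=\sum_j(K_j-x_j)$, which is positive along a solution. If $G\le\delta<\min_jK_j(p_0)$, then $a_j\ge(K_j(p_0)-\delta)/(\Lambda\delta)$ for all $j$. By (11),
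$$G'\le N\Lambda-\frac{\sum_ka_k-N\Lambda}{N-1}.$$
Hence there is $\delta>0$, independent of $\tau$, such that $G'\le-1$ almost everywhere on $\{G\le\delta\}$. It follows that
$$G(p)\le\delta\quad\Longrightarrow\quad\omega\le p+G(p).\tag{12}$$

The map $\omega:[0,1)\to(p_0,\infty]$ is lower semicontinuous, by continuous dependence on initial data. It is also upper semicontinuous. Indeed, suppose that $\omega(\tau)<\infty$ and $0<\varepsilon<\delta$. Part 2 gives $p<\omega(\tau)$ with $G(p)<\varepsilon$. The same inequality holds for nearby $\tau'$, and (12) gives $\omega(\tau')\le\omega(\tau)+\varepsilon$.

For $\tau=0$, the solution has $R$ constant and $x\le0$, so $\omega(0)=\infty$. By (12), $\omega(\tau)\to p_0$ as $\tau\to1$. We may therefore choose $\tau$ with $\omega(\tau)=\bar p$. By Part 2, this solution satisfies $x(p)\to X$ as $p\uparrow\bar p$.

*Part 4 (Regularity):* We claim that $\max_ja_j>\gamma$ everywhere along the chosen solution. Suppose instead that $a_j(p_1,x_j(p_1))\le\gamma(p_1)$ for all $j$. For $p\ge p_1$, put
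$$\Delta_j(p)=R_j(p)-R_j(p_1)-\Gamma(p)+\Gamma(p_1),$$
so that
$$x_j(p)-x_j(p_1)=\frac{\sum_k\Delta_k}{N-1}-\Delta_j.$$
Since $\gamma$ is nondecreasing and $a_j$ is nonincreasing in its first argument,
$$\Delta_j'\le a_j(p,x_j(p))-a_j(p,x_j(p_1)).$$
The function $a_j$ is nondecreasing and locally Lipschitz in its second argument. On a compact subinterval of $[p_1,\bar p)$, the right side is therefore at most a constant times $\sum_k\Delta_k^+$ whenever $\Delta_j>0$. Gronwall's inequality gives $\sum_k\Delta_k^+\equiv0$. Then $\sum_jx_j(p)\le\sum_jx_j(p_1)<\sum_jX_j$ for all $p\ge p_1$, contradicting $x(p)\to X$.

By the claim and (11), $D'>0$ almost everywhere. Moreover $x_j'=D'>0$ almost everywhere on $\{x_j\le0\}$, so $x_j\ge0$ throughout. Joining the origin to $(p_0,x(p_0))$ by a segment therefore produces a path. Beyond this initial segment, $x_j\dot p=(p-c_j(x_j))\dot r_j$, so (4) holds.

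*Part 5 (General Costs):* Under Assumption 1, choose marginal costs $c_j^m$ as in Part 1 with $c_j^m\to c_j$ in $L^1[0,X_j]$. The corresponding costs converge uniformly. Choose $p_0^m$ so small that the initial segments shrink to the origin.

The resulting paths share a Lipschitz constant. Along a subsequence, they converge uniformly to a path, and their derivatives converge weak-$*$ in $L^\infty$. For fixed $z$, inequality (4) is linear in $(\dot p,\dot r_j)$, with uniformly convergent coefficients. It thus holds almost everywhere for the limit path. Applying this to a countable dense set of $z$ gives (4) for all $z$. By Lemma 1, the limit path is optimal. ∎

## Appendix C: Proofs of Lemma 3 and Corollary 1

*Proof of statement (i):* Consider the times at which the path is not differentiable, or (4) fails, or $\dot p=0$. The Lipschitz function $p(\cdot)$ maps them to a null set. Every other price corresponds to a unique time, at which $S_j=x_j$ and $R_j'=\dot r_j/\dot p$. This gives (5) and (6) in the stated form.

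These conditions imply that $z/(p-c_j(z))^+$ is at most $R_j'$ for $0<z<S_j$, and at least $R_j'$ for $z>S_j$. Thus $S_j$ attains the maximum defining $A_j^*(p,R_j')$. In particular $A_j(p,S_j)\le S_jR_j'$, which is integrable, so (3) applies.

*Proof of statement (ii):* If $\dot p=0$ and $\dot r_j>0$, then (4) says that $x_j$ maximizes $\pi_j(p,\cdot)$. Hence
$$\dot r_j=0\quad\text{almost everywhere on }\{t:\dot p=0,\ x_j<K_j(p)\}.\tag{13}$$

Let $[t_0,t_1]$, with $t_0<t_1$, be a maximal interval on which the price is constant. On it $\dot d=1$. By (3), $x_j(t_0)$ and $x_j(t_1)$ are at most $K_j$. By (13), $x_j$ increases at unit rate whenever it is below $K_j$. In particular, $x_j(t)\ge x_j(t_0)$ for all $j$ and all $t\in[t_0,t_1]$.

Since $\sum_j(x_j(t)-x_j(t_0))=t-t_0$, at most one producer starts strictly below $K_j$. All the others start and end at $K_j$. So exactly one producer $k$ starts below, and $x_k(t_1)-x_k(t_0)=t_1-t_0$. Because $\dot x_k=1-\dot r_k\le1$, this producer moves at unit rate throughout. The others, whose increments are nonnegative and sum to zero, stay constant. This proves (ii).

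*Proof of statement (iii):* The measures $dR_j$ and $dp$ are the images of $\dot r_j\,dt$ and $\dot p\,dt$ under $p(\cdot)$. The part of $\dot r_j\,dt$ on $\{\dot p>0\}$ therefore has an absolutely continuous image. By (13), for $dR_j^s$-almost every $p$, the path contains a point $(p,x)$ with $x_j\ge K_j(p)$. If $S_j$ is continuous at $p$, then (ii) and (3) give $S_j(p)=K_j(p)$. The prices at which $S_j$ jumps are countable, and by (ii) none of them is an atom of $dR_j$. ∎

*Proof of Corollary 1.* Apply Lemma 2 with all capacities equal to $m$ and with caps $\bar p_m>\max_jc_j(m)$. On each bounded time interval, the resulting paths share a Lipschitz constant. As in Part 5 of Appendix B, a subsequence converges locally uniformly to a path on $[0,\infty)$ that satisfies (4) for all $z\ge0$.

By Lemma 3, the approximating paths have $x_j\le K_j(p)$, with $K_j$ now defined without a capacity limit. The limit thus has $x_j\le K_j(p+1)<\infty$. Since $p+d=t$, it follows that $p\to\infty$, and hence that $d\ge\Gamma(p)\to\infty$. The proofs of Lemma 1 and Lemma 3(i)–(ii) apply on bounded price intervals. They show that the limit satisfies (1) and is the graph of a regular profile. ∎

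## Appendix D: Proof of Theorem 3

In Parts 1–3, we fix a producer $j\in\mathcal N_i$ and its rivals' offers. We omit the subscript $j$, and write $T$ for this producer's offer and $b$ for its offer prices.

*Part 1 (The Payoff):* Fix $d_{-i}$. Let $v(s)$ be the optimal value of (2) with $d_i=s$ and $x_j=0$, and let $P(s)\in[0,\bar p]$ be its right derivative. From the form of $L_i$, we have $P(s)=0$ for $s<\ell_i$ and $P(s)=\bar p$ for $s\ge u_i-X$. Thus, for $\lambda\in(0,\bar p]$,
$$R(\lambda):=\min\{s:P(s)\ge\lambda\}\in[\ell_i,u_i-X].$$
Both $P$ and $R$ depend on $d_{-i}$. Define
$$P_z=P(d_i-z),\qquad\Psi(z,\lambda)=\Pr(P_z\ge\lambda),\qquad g(z,\lambda)=\int f(z+R(\lambda),d_{-i})\,\mathrm dd_{-i}.$$
Then $\partial\Psi/\partial z=-g$. Since $z+R(\lambda)\in\Omega_i$ and $\rho_i<\infty$, the function $g$ is bounded above, and is bounded below by some $g_0>0$.

We have $V(d)=\min_{0\le x\le X}\{B(x)+v(d_i-x)\}$. Unit $z$ is therefore dispatched if $P_z>b(z)$, and is not dispatched if $P_z<b(z)$. The optimal outputs form an interval, on whose interior $b$ is constant. Its largest element $\bar x$ dispatches exactly the units with $P_z\ge b(z)$, up to an endpoint.

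At any optimal $x$, the price satisfies $p_i\in\partial B(x)\cap\partial v(d_i-x)$. Hence
$$p_ix=B(x)+\int_0^{p_i}T(\lambda)\,d\lambda,\qquad\quad p_i\ge\lambda\iff d_i\ge T(\lambda-)+R(\lambda).\tag{14}$$
It follows that
$$\mathbb E\int_0^{p_i}T=\int_0^{\bar p}T(\lambda)\Psi(T(\lambda),\lambda)\,d\lambda=\int_0^X\!\!\int_{b(z)}^{\bar p}(\Psi-zg)\,d\lambda\,dz.$$
Now $\int_b^{\bar p}\Psi\,d\lambda=\mathbb E(P_z-b)^+$. So, under any measurable selection $x$ of optimal outputs, the expected profit is
$$\int_0^X\Big(\mathbb E\big[(P_z-c(z))\mathbf 1\{z\le x\}\big]-z\int_{b(z)}^{\bar p}g(z,\lambda)\,d\lambda\Big)dz.\tag{15}$$
For $x=\bar x$, this equals $W(T):=\int_0^Xw(z,b(z))\,dz$, where
$$w(z,b)=\mathbb E\big[(P_z-c(z))\mathbf 1\{P_z\ge b\}\big]-z\int_b^{\bar p}g(z,\lambda)\,d\lambda.$$
By Fubini's theorem, suppressing the argument $d_{-i}$ of $f$,
$$W(T)=\int\left\{\int_{\mathbb R}\int_0^{T(P(s))}(P(s)-c(z))f(s+z)\,dz\,ds-\int_0^{\bar p}\!\int_0^{T(\lambda)}zf(R(\lambda)+z)\,dz\,d\lambda\right\}\mathrm dd_{-i}.\tag{16}$$

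*Part 2 (Best Responses and Ties):* Call an offer *cost-covering* if $b\ge c$. This is a pointwise upper bound on $T$. Call an offer *gradual* if it is cost-covering and Lipschitz with $T(0)=0$. A gradual offer has the unique optimal output $T(p_i)$, so its payoff is $W(T)$. Let $M$ be the supremum of $W$ over cost-covering offers. We establish three facts.

(a) *No offer earns more than $M$ under any selection. An offer that earns $M$ is cost-covering and has $W(T)=M$.*

Indeed, (15) is at most $\int w(z,\max\{b(z),c(z)\})\,dz\le M$. Since $g\ge g_0$, the first inequality is strict if $b<c$ on a set of positive measure. Both $b$ and $c$ are left-continuous, so otherwise $b\ge c$ everywhere.

(b) *The supremum of $W$ over gradual offers is $M$.*

Given a cost-covering offer and $0<\delta<\bar p-\bar c$, let $T_\delta$ have offer prices $b_\delta=\max\{b,c+\delta\}$. The function $w$ is bounded, and $w(z,\cdot)$ is continuous at $c(z)$. Hence $W(T_\delta)\to W(T)$ as $\delta\to0$.

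Extend $T_\delta$ by the value $X$ beyond $\bar p$. For $0<\eta<\delta$, the offer $p\mapsto\eta^{-1}\int_p^{p+\eta}T_\delta$ is gradual, and its offer prices lie in $[b_\delta-\eta,b_\delta]$. Since $w(z,\cdot)$ is left-continuous, its payoff tends to $W(T_\delta)$ as $\eta\to0$.

(c) *If an offer earns $M$ under a selection $x$, then $x=\bar x$ almost surely.*

By (a), $b\ge c$ and $\mathbb E\int_x^{\bar x}(b-c)\,dz=0$. Since $b$ is constant on $(x,\bar x)$, it suffices to exclude an interval $(z_0,z_1)$ on which $b$ and $c$ both equal a constant $c_0$. Given such an interval, replace $b$ by $\max\{b,c_0+\delta\}$ for all $z>z_0$. For these units $c_0\le c(z)\le b(z)$, so $W$ increases by at least
$$\delta\Big(\tfrac12g_0(z_1^2-z_0^2)-\int_0^X\Pr(c_0<P_z<c_0+\delta)\,dz\Big).$$
The integral tends to zero with $\delta$. The gain is therefore positive for small $\delta$, contradicting $W(T)=M$.

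*Part 3 (Concavity):* Let $\phi(z)=\int_0^ze^{\alpha s}\,ds$, with $\alpha$ from Assumption 2. We claim that, on gradual offers, $W$ is a concave function of $\phi\circ T$.

In (16), the terms with $P(s)\in\{0,\bar p\}$ do not depend on $T$, because $T(0)=0$ and $T(\bar p)=X$. In all other terms, the argument of $f$ lies in $\Omega_i$. Regard each inner integral, with its sign, as a function of $\phi(z)$, where $z$ is its upper limit. The derivatives are
$$(P(s)-c(z))\cdot e^{-\alpha z}f(s+z)\qquad\text{and}\qquad-\,ze^{-z/X}\cdot e^{(1/X-\alpha)z}f(R(\lambda)+z).$$
On the range allowed by cost-covering offers, the first is a product of nonnegative nonincreasing functions of $z$. The second is the negative of a product of nonnegative nondecreasing functions on $[0,X]$. Both derivatives are thus nonincreasing, which proves the claim.

*Part 4 (Existence):* We first note that prices depend continuously on offers. If offers converge almost everywhere, then the reported costs and the value functions $V$ converge uniformly. Gradients of convergent convex functions converge wherever they all exist [23, Thm. 24.5]. The prices therefore converge almost surely.

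Restrict each producer to gradual offers for which $\phi_j\circ S_j$ is $m$-Lipschitz. In the variables $\phi_j\circ S_j$, the strategy sets are compact convex subsets of $C[0,\bar p]$. They are nonempty for large $m$, since $\bar c<\bar p$. The payoffs $\mathbb E\,\pi_j(p_i,S_j(p_i))$ are continuous, and by Part 3 each is concave in the producer's own strategy. Any game with these properties has a pure equilibrium, by the fixed point theorem of [24].

Let $S^m$ be such an equilibrium, with prices $p^m$ and dispatch $x^m$. By Helly's theorem and weak compactness, we may pass to a subsequence along which $S^m$ converges almost everywhere to a profile $S$ of offers, and $x^m$ converges weakly in $L^2(\Pr)$ to some $x^\infty$. Let $p$, $M_j$ and $\bar x_j$ refer to the profile $S$.

Let $\mathcal X(d)$ be the compact convex set of optimal production vectors in (2) under $S$. Every limit point of $x^m(d)$ lies in $\mathcal X(d)$. By Mazur's lemma, convex combinations of the tails of $(x^m)$ converge almost surely to $x^\infty$. Hence $x^\infty(d)\in\mathcal X(d)$ almost surely.

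Any gradual offer $T$ is available to producer $j$ for large $m$, and $U_j(T,S^m_{-j})\to U_j(T,S_{-j})$. By (b), $\liminf_mU_j(S^m)\ge M_j$. On the other hand, $p^m\to p$ in $L^2(\Pr)$, and expected cost is weakly lower semicontinuous. Therefore
$$M_j\le\limsup_mU_j(S^m)\le\mathbb E\,\pi_j(p_i,x_j^\infty)\le M_j,$$
where the last inequality is (a). By (c), $x_j^\infty=\bar x_j$ almost surely, for every $j$.

Thus $\mathcal X(d)$ almost surely has the greatest element $x^\infty(d)$. The operator, who maximizes total generation, selects it. So $U_j(S)=M_j$ for all $j$, and by (a) the profile $S$ is a Nash equilibrium. This proves (i).

*Part 5 (The Price Bound):* Let $S$ be any pure equilibrium. By (a)–(c), each $S_j$ is cost-covering, maximizes $W$ among such offers, and is dispatched at $\bar x_j$ almost surely.

No two offers at node $i$ jump at the same price $\lambda$. The case $\lambda=0$ is excluded by the proof of (c). Suppose that two offers jump at $\lambda>0$, each by at least $\varepsilon$. By (14), the threshold $s_0=S_j(\lambda-)+R(\lambda)$ is the same for both producers. The event $s_0<d_i<s_0+\varepsilon$ has probability at least $g_0\varepsilon$. On this event, each of the two has $\bar x_j=S_j(\lambda-)+d_i-s_0$, which lies strictly inside its jump. Moving a little output from one to the other then preserves optimality, contradicting the maximality of $\bar x_j$.

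Let $p^*=\max_{k\in\mathcal N_i}b_k(X_k)$. Choose $j$ attaining this maximum, taking the producer whose offer jumps at $p^*$ if there is one. Then $S_j<X_j$ below $p^*$, and $S_k(p^*-)=X_k$ for all other $k\in\mathcal N_i$.

Fix $\lambda\in(\bar c,p^*)$. The offer $T_\varepsilon=\min\{X_j,\ S_j+\varepsilon\mathbf 1_{[\lambda,\bar p]}\}$ is cost-covering, so $W(T_\varepsilon)\le W(S_j)$. Let $\underline f(d_{-i})=\inf_{s\in\Omega_i}f(s,d_{-i})$. Apply (16) to the difference, bound $f$ between $\underline f$ and $\rho_i\underline f$, divide by $\varepsilon$, and let $\varepsilon\to0$. This gives
$$\int\underline f\,\Big\{(\lambda-\bar c)\big(R(p^*)-R(\lambda)\big)-\rho_iX_j(\bar p-\lambda)\Big\}\,\mathrm dd_{-i}\le0.$$
Applying the threshold identity in (14) to the other producers at node $i$, one at a time, shows that $R(\lambda)-\sum_{k\in\mathcal N_i\setminus\{j\}}S_k(\lambda-)$ is nondecreasing in $\lambda$. Since $\int\underline f>0$, we obtain
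$$(\lambda-\bar c)\sum_{k\in\mathcal N_i\setminus\{j\}}\big(X_k-S_k(\lambda-)\big)\le\rho_iX_j(\bar p-\lambda).\tag{17}$$

The realized output at node $i$ satisfies $q\ge\sum_{k\in\mathcal N_i\setminus\{j\}}S_k(p_i-)$, so $\mathrm{RSI}_i>1$ forces $p_i<p^*$. If $p_i\le\bar c$, then (9) is immediate. Otherwise, take $\lambda=p_i$ in (17) and divide by $q$ to obtain
$$(p_i-\bar c)(\mathrm{RSI}_i-1)\le\rho_i\,\mathrm{MS}_i\,(\bar p-p_i).$$
This rearranges to (9). ∎
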